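# Guess, Take Medians, Test: Private 1-Cluster in the Centralized and Local Models

Claude

*Autonomous unpublished manuscript*

## Abstract

In the 1-cluster problem we are given $n$ points in $\mathbb{R}^d$ and a number $t\le n$, and we look for a smallest ball that holds $t$ of the points. Nissim and Stemmer showed that the optimal radius can be approximated within a constant factor under differential privacy, both with a trusted curator and in the local model. We give short, self-contained proofs of both theorems.

Earlier algorithms privately select a dense part of the data and then privately locate its center. Our centralized algorithm makes no such selection. It draws a subset of $\mathbb{R}^d$ without looking at the data, takes the coordinate-wise median of the input points in that subset, and tests the result. It repeats until the test passes. The algorithm never errs, runs in expected polynomial time, and avoids the $n^{0.1}$ loss in the original theorem.

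In the local model, the same geometry reduces the problem to one-dimensional quantiles. Each user sends two bits in total.

# 1 Introduction

The 1-cluster problem is a basic primitive in private data analysis. It is used for aggregation, for outlier removal and as a step in $k$-means clustering [19, 20].

**Definition 1.1** (made precise in Definition 2.1). *Given $n$ points in $\mathbb{R}^d$ and $t\le n$, let $r_{opt}$ be the least radius of a ball holding $t$ of them. The task is to find a ball of radius at most $w\cdot r_{opt}$ holding at least $t-\Delta$ of them.*

Nissim, Stemmer and Vadhan [20] solved the problem privately with $w=O(\sqrt{\log n})$. The main theorem of Nissim and Stemmer [19] achieves $w=O(1)$. Ghazi, Kumar and Manurangsi [13] later reached $w=1+\alpha$ for every constant $\alpha>0$ and removed the factor $n^{0.1}$ from the bounds of [19]. Table 1 lists the machinery behind these two constant-factor results. The averaging and enclosing-ball algorithms of [18, 22] address the easier case in which the cluster makes up most of the input.

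| | Needed $t$ (up to logarithms) | $w$ | How the center is found |
|---|---|---|---|
| [19] | $n^{0.1}\sqrt d/\epsilon$ | $O(1)$ | locality sensitive hashing, stable histograms, random rotation, private bounding boxes, Gaussian averaging, sparse vector |
| [13] | $\sqrt d/\epsilon$ | $1+\alpha$ | dimension reduction, Kirszbraun's theorem, list-decodable lattice covers, sparse selection, recovery of the center in $\mathbb{R}^d$ |
| This paper | $\sqrt d/\epsilon$ | $84$ | data-independent filter, coordinate-wise median, noisy test |

Table 1: Constant-factor algorithms in the centralized model.

**A proof based on guessing:** Our main observation is that the cluster can be isolated by luck. A random sketch of $O(\log n)$ bits tells which input points are near a given point. A uniformly random string equals the sketch of a point in the cluster with probability $1/\mathrm{poly}(n)$. Drawing this string costs no privacy, and repeating a private trial until it passes a private test costs only a constant factor in $\epsilon$. Once the cluster is isolated, its coordinate-wise median is a good center in the original coordinates.

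The contribution is the proof, since bounds of this quality already follow from [13]. Apart from standard tail bounds, the only result we use without proof is the advanced composition theorem.

## 1.1 Local algorithms

The second theorem of [19] is a three-round protocol for the local model. It combines hashing with a heavy-hitters protocol, a random rotation, bounding boxes and a protocol for vector averages. Hashing-based procedures of this kind also underlie later work on private $k$-means [6, 15, 21].

**A protocol based on sorting:** For each coordinate, we sort the points by their sketch and break ties by that coordinate. A hash bucket occupies the same range of positions in all $d$ orders. Reading off the same position in every order therefore gives an approximate median of a bucket, and the heavy buckets never have to be identified. This proves the local theorem with two rounds. The server runs in polynomial time; we do not try to match the near-linear server time reported in [19].

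## 1.2 Sources of the ingredients

Finding the radius before the center follows [20]. The sketch bit is Boufounos's universal quantizer [4], which is the parity of the hash function of Datar et al. [9]. Separating near from far points by the Hamming distance of short sketches goes back to Kushilevitz, Ostrovsky and Rabani [16]. Lemma 2.4 is a special case of private selection with a known threshold, due to Liu and Talwar [17].

The median bound is the usual Chebyshev argument, and coordinate-wise private estimation is common (see, e.g., [14]). Lemma 4.1 is an errorless variant of known private search algorithms [3, 5, 7]. In the local model we use standard frequency and range estimators [1, 2, 8]. The bucket argument, the splitting of users into groups and the final verification there follow [19].

To our knowledge, the data-independent filter and the sorting argument are new in this problem.

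# 2 Preliminaries

**Notation.** We scale the finite domain so that $X=\{0,1,\dots,M\}$ with $M\ge1$. A database is a tuple $S\in(X^d)^n$, and its subsets are counted with multiplicity. Neighboring databases differ in one entry. A function has *sensitivity 1* if its values on neighbors differ by at most 1.

We write $x[l]$ for the $l$-th coordinate of $x$, and $B(c,r)$ for the closed Euclidean ball. Logarithms are binary, $0<\epsilon\le1$ and $0<\beta,\delta\le\frac12$. We set $L=\log^*(2|X|\sqrt d)$, and $C$ denotes a sufficiently large absolute constant. As in [19], algorithms may compute with real numbers and sample from standard continuous distributions.

## 2.1 1-cluster

**Definition 2.1.** *Let $r_{opt}$ be the least radius of a ball in $\mathbb{R}^d$ that holds $t$ points of $S$. A $(\Delta,w)$-solution is a ball of radius at most $w\cdot r_{opt}$ that holds at least $t-\Delta$ points of $S$.*

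Allowing the optimal center to lie outside $X^d$ only makes the task harder.

## 2.2 Preliminaries from differential privacy

Write $Q\lesssim_{\epsilon,\delta}Q'$ if $Q(E)\le e^\epsilon Q'(E)+\delta$ for every event $E$. An algorithm $\mathcal A$ is *$(\epsilon,\delta)$-private* [10] if $\mathcal A(S)\lesssim_{\epsilon,\delta}\mathcal A(S')$ for all neighbors $S,S'$.

### 2.2.1 Bounded noise

**Lemma 2.2** (see [12]). *Let $\kappa=1+\lceil\ln(1/\delta)/\epsilon\rceil$. Adding noise with density proportional to $e^{-\epsilon|z|}$ on $[-\kappa,\kappa]$ to a function of sensitivity 1 is $(\epsilon,\delta)$-private.*

*Proof.* The two shifted densities are within a factor $e^\epsilon$ wherever both are positive. The remaining mass lies in an end interval of length 1, so it is at most $e^{-\epsilon(\kappa-1)}\le\delta$. $\square$

### 2.2.2 Composition

We use basic composition in the following form. Suppose that $\mathcal A_1(S)\lesssim_{\epsilon_1,\delta_1}\mathcal A_1(S')$, and that $\mathcal A_2(S,y)\lesssim_{\epsilon_2,\delta_2}\mathcal A_2(S',y)$ *for every $y$ that $\mathcal A_1(S)$ can output*. Then the pair of outputs satisfies $\lesssim_{\epsilon_1+\epsilon_2,\delta_1+\delta_2}$. Indeed, given an event $E$, let $f(y)=\min\{1,e^{\epsilon_2}\Pr[(y,\mathcal A_2(S',y))\in E]\}$ for these $y$, and let $f=0$ elsewhere. Then
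$$\Pr_S[E]\le \mathbb E f(\mathcal A_1(S))+\delta_2\le e^{\epsilon_1}\mathbb E f(\mathcal A_1(S'))+\delta_1+\delta_2\le e^{\epsilon_1+\epsilon_2}\Pr_{S'}[E]+\delta_1+\delta_2 .$$

**Theorem 2.3** (Advanced composition [11]). *For every $\delta'>0$, a sequence of $k$ algorithms, each $(\epsilon_0,\delta_0)$-private, is $\big(k\epsilon_0(e^{\epsilon_0}-1)+\epsilon_0\sqrt{2k\ln(1/\delta')},\ k\delta_0+\delta'\big)$-private. In particular, it is $(\epsilon,\delta)$-private when $\epsilon_0=\epsilon/(4\sqrt{k\ln(2/\delta)})$ and $\delta_0=\delta/(2k)$.*

### 2.2.3 Repeating until success

**Lemma 2.4** (cf. [17]). *Let $\mathcal T$ be an $(\epsilon,\delta)$-private trial that either succeeds with some output or fails with output $\bot$. Let $\mathcal T^*$ repeat $\mathcal T$ independently and release only the first successful output. If $\mathcal T(S)$ succeeds with probability at least $\gamma>\delta$, then for every neighbor $S'$,*
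$$\mathcal T^*(S)\lesssim_{2\epsilon,\ (1+e^\epsilon)\delta/\gamma}\mathcal T^*(S').$$

*Proof.* Let $p$ and $p'$ be the success probabilities on $S$ and $S'$. Privacy gives $p'>0$ and $p'/p\le e^\epsilon+\delta/\gamma$. For a set $E$ of successful outputs,
$$\frac{\Pr[\mathcal T(S)\in E]}{p}\le e^\epsilon\,\frac{p'}{p}\cdot\frac{\Pr[\mathcal T(S')\in E]}{p'}+\frac\delta\gamma\le e^{2\epsilon}\,\frac{\Pr[\mathcal T(S')\in E]}{p'}+(1+e^\epsilon)\frac\delta\gamma.\qquad\square$$

## 2.3 Two geometric facts

A *random bit at scale $W$* is the function
$$\phi(x)=\lfloor\langle g,x\rangle/W+u\rfloor \bmod 2,$$
where $g$ is a standard Gaussian vector and $u$ is uniform in $[0,1)$. A *$k$-bit sketch* $\Phi$ consists of $k$ independent such bits.

**Lemma 2.5.** *For all $x,y$, we have $\Pr[\phi(x)\ne\phi(y)]\le\|x-y\|/W$. If $\|x-y\|\ge W$, then $\Pr[\phi(x)\ne\phi(y)]\ge0.49$.*

*Proof.* The variable $Z=\langle g,x-y\rangle/W$ is a centered Gaussian with standard deviation $\sigma=\|x-y\|/W$. Given $g$, the bits differ with probability $\mathrm{dist}(Z,2\mathbb Z)\le|Z|$, which gives the first claim. For the second, use the Fourier series
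$$\mathrm{dist}(z,2\mathbb Z)=\frac12-\frac4{\pi^2}\sum_{m=1,3,5,\dots}\frac{\cos\pi mz}{m^2}.$$
The coefficients $4/(\pi m)^2$ sum to $\frac12$, and $\mathbb E\cos\pi mZ=e^{-\pi^2m^2\sigma^2/2}<0.01$ when $\sigma\ge1$. $\square$

Call $c$ an *approximate median* of a nonempty set $A$ if, for every $l$, at least $|A|/4$ of its points have $x[l]\le c[l]$ and at least $|A|/4$ have $x[l]\ge c[l]$.

**Lemma 2.6.** *If $A\subseteq B(y,W)$ and $c$ is an approximate median of $A$, then $\|c-y\|\le2W$.*

*Proof.* In each coordinate $l$, at least a quarter of the points of $A$ are at least as far from $y[l]$ as $c[l]$ is. Hence $\frac{|A|}4(c[l]-y[l])^2\le\sum_{x\in A}(x[l]-y[l])^2$. Sum over $l$. $\square$

# 3 Our Algorithms

Suppose we know a radius $r$ such that some input point $y$ has about $t$ input points within distance $r$. If $y$ were public, we could keep the points near $y$ and take their median. We cannot reveal $y$, and there are too many possible locations to guess it. However, the sketch $\Phi(y)$ is enough to decide which input points to keep, and it takes only polynomially many values. So we guess the sketch. Wrong guesses are harmless, because we test each proposed ball before releasing it.

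## 3.1 Our results

**Theorem 3.1.** *Suppose that*
$$t\ge C\cdot3^L\cdot\frac{\sqrt d}{\epsilon}\log\Big(\frac{nd}\delta\Big)\sqrt{\log\frac n\delta}.$$
*There is an $(\epsilon,\delta)$-private algorithm that runs in expected time $\mathrm{poly}(n,d,\log|X|)$ and with probability 1 returns a $(\Delta,84)$-solution, where*
$$\Delta=O\Big(\frac1\epsilon\Big(3^L\log\frac1\delta+\log\frac n\delta\Big)\Big).$$

**Corollary 3.2** (Theorem 3.5 of [19]). *Suppose that*
$$t\ge C\cdot9^L\cdot\frac{n^{0.1}\sqrt d}{\epsilon}\log\Big(\frac1\beta\Big)\log\Big(\frac{nd}{\beta\delta}\Big)\sqrt{\log\frac1{\beta\delta}}.$$
*There is an $(\epsilon,\delta)$-private algorithm that runs in worst-case time $\mathrm{poly}(n,d,\log|X|)$ and with probability at least $1-\beta$ returns a $(\Delta,O(1))$-solution, where $\Delta=O\big(9^L\cdot\frac{n^{0.1}}\epsilon\log\frac1{\beta\delta}\log\frac1\beta\big)$.*

Both statements are proved in Section 4.

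### 3.1.1 1-cluster in the local model

**Theorem 3.3.** *Suppose that*
$$t\ge \frac C\epsilon\, n^{0.505}\sqrt{d\log(1/\beta)}\,\log^{1.5}(dn|X|).$$
*There is a two-round $\epsilon$-locally private protocol that with probability at least $1-\beta$ returns a $(\Delta,O(1))$-solution, where*
$$\Delta=O\Big(\frac{n^{1.005}}{\epsilon\sqrt t}\sqrt{\log(d|X|)\log(1/\beta)\log(n/\beta)}\Big).$$
*Each user sends one bit per round and runs in time $\mathrm{poly}(d,\log n,\log|X|)$. The server runs in time $\mathrm{poly}(n,d,\log|X|)$.*

This contains Theorem 3.6 of [19], which assumes $t\ge\frac C\epsilon n^{0.67}d^{1/3}\log(dn|X|)\sqrt{\log(1/\beta)}$. Since $t\le n$, we have $t\ge t^{3/2}/\sqrt n$, and substituting their assumption on the right gives ours. Their assumption also gives $n^{1.005}/\sqrt t\le n^{0.67}$, which yields their bound on $\Delta$. Theorem 3.3 is proved in Section 5.

# 4 Finding the ball – the centralized setting

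## 4.1 Additional preliminaries

### 4.1.1 Private binary search

One search routine finds both the radius and the medians. It is the source of the factor $3^L$ and involves no geometry. Appendix A gives a full proof.

**Lemma 4.1.** *For each database $S$, let $F_S:\{0,\dots,N\}\to\mathbb R$ be nondecreasing with $F_S(N)\ge0$, and let every $F_S(z)$ have sensitivity 1. There is an integer $\Gamma(N,\epsilon,\delta)=O(3^{\log^*N}\log(1/\delta)/\epsilon)$ and an $(\epsilon,\delta)$-private algorithm `Search` whose output $z$ always satisfies*
$$F_S(z)\ge-\Gamma,\qquad\text{and}\qquad z=0\ \text{ or }\ F_S(z-1)<\Gamma .$$
*It uses $\mathrm{poly}(\Gamma,\log N)$ time and evaluations of $F_S$.*

To search for the radius, let $h_S(r)$ be the largest $m$ such that at least $m$ points $x\in S$ satisfy $|S\cap B(x,r)|\ge m$. This is nondecreasing in $r$ and easy to compute. It has sensitivity 1: after one entry is replaced, at least $m-1$ of these points remain, and each still has at least $m-1$ points in its ball. Also $h_S(r)\ge t$ whenever $r\ge2r_{opt}$.

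### 4.1.2 A random filter

Let $k=\lceil10\log(2n)\rceil$ and $\gamma=(2n)^{-10}/4$. To draw a *filter at radius $r$*, choose a $k$-bit sketch $\Phi$ at scale $10r$ and an independent uniform string $v\in\{0,1\}^k$. The filter is
$$T=\{x\in\mathbb R^d:\ \Phi(x)\text{ and }v\text{ differ in at most }0.3k\text{ positions}\}.$$

**Lemma 4.2.** *For every $S$ and $y$, with probability at least $\gamma$,*
$$S\cap B(y,r)\ \subseteq\ S\cap T\ \subseteq\ B(y,10r).$$

*Proof.* With probability $2^{-k}\ge2\gamma$ we have $v=\Phi(y)$, and this event is independent of $\Phi$. Condition on it. By Lemma 2.5, the expected Hamming distance between $\Phi(x)$ and $v$ is at most $0.1k$ if $\|x-y\|\le r$, and at least $0.49k$ if $\|x-y\|>10r$. By Hoeffding's inequality, such a point falls on the wrong side of $0.3k$ with probability at most $e^{-2(0.19)^2k}\le1/(2n)$. So with probability at least $\frac12$, no point of $S$ does. $\square$

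## 4.2 Algorithm `GuessAndTest`

---

**Algorithm `GuessAndTest`**

**Input:** Database $S$, target $t$, privacy parameters $\epsilon,\delta$.

**Radii:** $r_j=2^{j-5}$ for $0\le j\le J=5+\lceil\log(M\sqrt d)\rceil$.

**Privacy budgets:** $\epsilon_1=\epsilon/8$ and $\delta_1=\gamma\delta/12$; $\ \epsilon_2=\epsilon_1/(4\sqrt{d\ln(2/\delta_1)})$ and $\delta_2=\delta_1/(2d)$.

**Error bounds:** $\Gamma_1=\Gamma(J,\epsilon/2,\delta/2)$ and $\Gamma_2=\Gamma(M,\epsilon_2,\delta_2)$. Let $\kappa$ be the noise bound of Lemma 2.2 for $(\epsilon_1,\delta_1)$.

1. Run `Search` with $(\epsilon/2,\delta/2)$ on $F(j)=h_S(r_j)-t+\Gamma_1$ to obtain $j$. Set $r=r_j$ and $\tau=t-2\Gamma_1$.
2. Repeat the following trial until it succeeds.
   - (a) *Guess.* Draw a filter $T$ at radius $r$ and let $A=S\cap T$.
   - (b) *Take medians.* For each $l\in[d]$, obtain $c[l]$ by running `Search` with $(\epsilon_2,\delta_2)$ on $F_l(z)=|\{x\in A:x[l]\le z\}|-|A|/2$.
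   - (c) *Test.* Add the noise of Lemma 2.2, with $(\epsilon_1,\delta_1)$, to $|S\cap B(c,21r)|$. Succeed with output $c$ if the result is at least $\tau-\kappa$.
3. Return the center $c$ with radius $21r$, or with radius $0$ if $j=0$.

---

Both uses of `Search` meet the conditions of Lemma 4.1. For Step 1, $r_J$ is at least the diameter of $X^d$, so $h_S(r_J)=n\ge t$. For Step 2(b), $F_l(M)\ge0$, and once $T$ is fixed each entry of $S$ contributes $0$ or $\pm\frac12$ to $F_l(z)$.

Since $\log(1/\delta_1)=O(\log(n/\delta))$, we have
$$\Gamma_1=O\Big(\frac{3^L}\epsilon\log\frac1\delta\Big),\qquad\Gamma_2=O\Big(\frac{3^L\sqrt d}\epsilon\log\Big(\frac{nd}\delta\Big)\sqrt{\log\frac n\delta}\Big),\qquad\kappa=O\Big(\frac1\epsilon\log\frac n\delta\Big).$$
The hypothesis of Theorem 3.1 therefore gives $\tau\ge4\Gamma_2\ge1$.

**Lemma 4.3.** *For every $r$ that Step 1 can output on $S$, a trial on $S$ succeeds with probability at least $\gamma$.*

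*Proof.* Lemma 4.1 gives $h_S(r)\ge\tau$, so some $y\in S$ has $|S\cap B(y,r)|\ge\tau$. Suppose the event of Lemma 4.2 holds for this $y$. Then $|A|\ge\tau\ge4\Gamma_2$ and $A\subseteq B(y,10r)$.

By Lemma 4.1, at least $|A|/2-\Gamma_2\ge|A|/4$ points of $A$ lie weakly on each side of each $c[l]$. Thus $c$ is an approximate median of $A$, and Lemma 2.6 gives $\|c-y\|\le20r$. So $B(c,21r)$ contains $B(y,r)$, the count is at least $\tau$, and the test passes. $\square$

**Lemma 4.4.** *`GuessAndTest` is $(\epsilon,\delta)$-private.*

*Proof.* Fix $r$. The filter is independent of the data. Step 2(b) is $(\epsilon_1,\delta_1)$-private by Theorem 2.3, and so is Step 2(c) by Lemma 2.2. A trial is therefore $(\epsilon/4,\gamma\delta/6)$-private.

Now let $S,S'$ be neighbors, and let $r$ be a possible output of Step 1 on $S$. By Lemmas 4.3 and 2.4, the outputs of Step 2 on $S$ and $S'$ satisfy $\lesssim_{\epsilon/2,\delta/2}$. Compose this with Step 1 as in Section 2.2.2. $\square$

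**Lemma 4.5.** *The output is always a $(2\Gamma_1+2\kappa,\,84)$-solution.*

*Proof.* A ball that passes the test holds at least $\tau-2\kappa=t-2\Gamma_1-2\kappa$ points. If $j=0$, then $21r<1$, so all these points equal the grid point $c$ and radius $0$ suffices. If $j\ge1$, Lemma 4.1 gives $h_S(r/2)<t$. Hence $r/2<2r_{opt}$, and $21r<84r_{opt}$. $\square$

By Lemma 4.3, the expected number of trials is at most $1/\gamma$. Step 1 and each trial take polynomial time, because $\Gamma_1,\Gamma_2\le t\le n$. This completes the proof of Theorem 3.1.

*Proof of Corollary 3.2.* Apply Theorem 3.1 with $\delta^*=\beta\delta/5$ in place of $\delta$. Its hypothesis holds and its $\Delta$ is small enough, since $\log(n/\delta^*)=O(n^{0.1}\log\frac1{\beta\delta})$.

Stop with an arbitrary output if $\lceil\ln(1/\delta^*)/\gamma\rceil$ trials fail. This bound is polynomial in $n$, because $\log\frac1{\beta\delta}\le t\le n$. On every input, stopping changes the output distribution by at most $\delta^*$ in total variation. So the error probability is at most $\beta$, and the algorithm is private with parameters $\epsilon$ and $(2+e^\epsilon)\delta^*\le\delta$. $\square$

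The bound of $O(n^{10})$ expected trials is large. Remark 5.3 lowers it to $O(n^{2.002})$ while still proving Corollary 3.2.

# 5 Finding the ball – the distributed setting

Here user $i$ holds $x_i$ and talks to an untrusted server. A protocol is *$\epsilon$-locally private* if each user's messages, taken together, are $(\epsilon,0)$-private as a function of her point. Public randomness is drawn by the server.

## 5.1 Additional preliminaries

### 5.1.1 Counting with one bit per user

**Lemma 5.1** (cf. [1, 2]). *Let $f_1,\dots,f_m$ be public functions from $X^d$ to bit strings. There is a one-round $\epsilon$-locally private protocol, with one bit per user, that has the following guarantee. For any fixed $I\subseteq[m]$, strings $(u_a)_{a\in I}$ and $\lambda\ge1$, the server can estimate*
$$\sum_{a\in I}|\{i:f_a(x_i)=u_a\}|$$
*within $O(\sqrt{nm|I|\lambda}/\epsilon)$, with probability at least $1-2e^{-\lambda}$.*

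*Proof.* Independently for each user $i$, draw a public uniform index $a_i\in[m]$ and a public pairwise independent uniform hash function $s_i$ from strings to $\{\pm1\}$. The user sends $\sigma_i=s_i(f_{a_i}(x_i))$ with probability $e^\epsilon/(1+e^\epsilon)$, and the opposite sign otherwise. This is $(\epsilon,0)$-private.

Let $\theta=(e^\epsilon-1)/(e^\epsilon+1)\ge\epsilon/3$. Put $Y_i=(m/\theta)\,\sigma_i\,s_i(u_{a_i})$ if $a_i\in I$, and $Y_i=0$ otherwise. The $Y_i$ are independent, and
$$\mathbb EY_i=\sum_{a\in I}\mathbf 1[f_a(x_i)=u_a],\qquad|Y_i|\le m/\theta,\qquad\mathbb EY_i^2=m|I|/\theta^2 .$$
Estimate by $\sum_iY_i$, clipped to $[0,n|I|]$. If $m\lambda\le n|I|$, Bernstein's inequality gives the claim. Otherwise the claimed error exceeds $n|I|$, and the clipping suffices. $\square$

### 5.1.2 A large bucket

Let $p=n^{-0.002}$.

**Lemma 5.2.** *Let $n\ge5$, let $U$ be a set of at most $n$ points, and let $P\subseteq U\cap B(y,r)$ be nonempty. Let $\Phi$ be a $\lceil2\log n\rceil$-bit sketch at scale $3000r$, and let $A=\{x\in U:\Phi(x)=\Phi(y)\}$. With probability at least $p/4$, we have $|A|\ge p|P|/2$ and $A\subseteq B(y,3000r)$.*

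*Proof.* By Lemma 2.5, each point of $P$ is in $A$ with probability at least $(1-1/3000)^{3\log n}\ge p$. So the fraction of $P$ that lies in $A$ has mean at least $p$, and it is at least $p/2$ with probability at least $p/2$. The probability that $A$ contains a point outside $B(y,3000r)$ is at most $n\cdot0.51^{2\log n}\le n^{-0.94}\le p/4$. $\square$

**Remark 5.3.** *In `GuessAndTest`, one may use the filter $\{x:\Phi(x)=v\}$ with this sketch and a uniform $v$, the radii $r_j=2^{j-13}$, and $6001r$ in place of $21r$. The proofs in Section 4.2 then apply with $\gamma=p/(8n^2)$ and $w=24004$, provided that $p\tau/2\ge4\Gamma_2$. This multiplies the required $t$ by $O(n^{0.002})$, which Corollary 3.2 allows.*

## 5.2 Algorithm `SortAndTest`

---

**Algorithm `SortAndTest`**

**Setting:** User $i$ holds $x_i\in X^d$. The server knows $t,\epsilon,\beta$.

**Radii:** $r_j=2^{j-13}$ for $0\le j\le J=13+\lceil\log(M\sqrt d)\rceil$.

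**Parameters:** $R=\lceil8\ln(4/\beta)/p\rceil$, $\ G=(J+1)R$, $\ \mu=pt/(4G)$.

1. Form $G$ groups, with $R$ groups for each index $j$. Assign each user independently to a uniformly random group.
2. *First round.* Each group, say with index $j$, does the following independently.
   - (a) Draw a sketch $\Phi$ as in Lemma 5.2 with $r=r_j$. The *$l$-th key* of $x$ is $\Phi(x)$ followed by the $\lceil\log|X|\rceil$-bit binary expansion of $x[l]$. Let $b$ be the length of a key. Keys are ordered lexicographically.
   - (b) Apply Lemma 5.1 with $\epsilon/2$ to the $db$ functions that map $x$ to the prefixes of its keys. Let $\mathrm{rank}_l(s)$ be the number of group members whose $l$-th key is smaller than $s$. Estimate it using the identity
   $$\mathrm{rank}_l(s)=\sum_{i:\,s_i=1}\big|\{x\text{ in the group}:\text{ the $l$-th key of $x$ begins with }s_1\cdots s_{i-1}0\}\big|.$$
   - (c) For every positive multiple $q\le2n/G$ of $\mu/4$ and every $l$, the server builds a $b$-bit string $z$ from left to right. It sets $z_i=1$ exactly when the estimate of $\mathrm{rank}_l(z_1\cdots z_{i-1}10\cdots0)$ is less than $q$. Let $c_q[l]$ be the integer given by the last $\lceil\log|X|\rceil$ bits of $z$. The ball $B(c_q,6001r_j)$ is a *candidate*.
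3. *Second round.* All users apply Lemma 5.1 with $\epsilon/2$ to the indicator functions of the candidates. Let $E$ be an error bound that holds for all the resulting counts with probability at least $1-\beta/4$.
4. Among the candidates with estimated count at least $t-E$, return one with the least index $j$. If $j=0$, replace its radius by $0$. If there is no such candidate, return any ball.

---

Each user sends two bits, each $(\epsilon/2,0)$-private, so the protocol is $\epsilon$-locally private. A user evaluates only one sketch, two hash functions and one ball membership. The next lemma explains why the search in Step 2(c) finds medians.

**Lemma 5.4.** *Fix a group of at most $2n/G$ users and its sketch $\Phi$. Let $A$ be a bucket, that is, the set of all members with a given sketch value, and suppose $|A|\ge\mu$. There are $2db$ rank queries, determined by the group, $\Phi$ and $A$, with the following property. If all of them are estimated within $\mu/8$, then some $c_q$ is an approximate median of $A$.*

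*Proof.* Let $\alpha$ be the number of members with a smaller sketch value. In each of the $d$ orders, $A$ occupies positions $\alpha+1,\dots,\alpha+|A|$. Choose a multiple $q$ of $\mu/4$ in $[\alpha+\frac38|A|,\ \alpha+\frac58|A|]$.

Fix $l$. Let $a$ and $a'$ be the $\lceil|A|/4\rceil$-th smallest and the $\lceil|A|/4\rceil$-th largest $l$-th keys in $A$. Our queries are the strings $a_1\cdots a_{i-1}10\cdots0$ and $a'_1\cdots a'_{i-1}10\cdots0$ for $i\in[b]$. We claim that the search returns $z$ with $a\le z\le a'$.

Suppose $z<a$. At the first bit $i$ where they differ, the search queried $s=a_1\cdots a_{i-1}10\cdots0\le a$ and set $z_i=0$. But $\mathrm{rank}_l(s)<\alpha+|A|/4$, so its estimate is less than $q$, a contradiction.

Suppose $z>a'$. At the first bit $i$ where they differ, the search queried $s=a'_1\cdots a'_{i-1}10\cdots0>a'$ and set $z_i=1$. But $\mathrm{rank}_l(s)>\alpha+3|A|/4$, so its estimate exceeds $q$, again a contradiction.

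The keys $a$ and $a'$ begin with the same sketch value, so $z$ does too. Hence $c_q[l]$ lies between the coordinates encoded in $a$ and $a'$. $\square$

*Proof of Theorem 3.3.* The hypothesis and $t\le n$ imply that $n\ge5$ and that $d$, $\log|X|$ and $\log(1/\beta)$ are at most $n$. The server therefore runs in polynomial time. Note that $J=O(\log(d|X|))$, $\ b=O(\log(n|X|))$ and $G=O(J\log(1/\beta)/p)$. Put
$$\Delta_0=\frac{n^{1.005}}{\epsilon\sqrt t}\sqrt{J\log(1/\beta)\log(n/\beta)}.$$
If $t<C\Delta_0$, any ball of radius $0$ is a valid answer. So assume $t\ge C\Delta_0$. Then
$$t\ge t^3/n^2\ge C^2n^{0.01}J\log(1/\beta)\log(n/\beta)\ge8G\ln(8R/\beta).\tag{1}$$

Let $P$ be a set of $t$ input points in an optimal ball, and let $j^*$ be the least index with $r_{j^*}\ge\mathrm{diam}(P)$. Write $r=r_{j^*}$. Either $j^*=0$ or $r<4r_{opt}$.

By (1) and the Chernoff bound, with probability at least $1-\beta/4$, each of the $R$ groups with index $j^*$ has at most $2n/G$ members and at least $t/(2G)$ points of $P$. Fix such an assignment of users. The groups now run independently.

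Consider one of these groups, and pick a point $y\in P$ in it. By Lemma 5.2, with probability at least $p/4$ the bucket $A$ of $y$ satisfies $|A|\ge\mu$ and $A\subseteq B(y,3000r)$. Given this, apply Lemma 5.1 with $m=db$, $|I|\le b$ and $\lambda=\ln(8db)$. With probability at least $\frac12$, all the queries of Lemma 5.4 have error
$$O\Big(\frac b\epsilon\sqrt{\frac{nd\log n}G}\Big).$$
This is at most $\mu/8$ once $t$ exceeds a constant times
$$\frac b{p\epsilon}\sqrt{nGd\log n}=O\Big(\frac{n^{0.503}\sqrt{\log n}}\epsilon\sqrt{d\log(1/\beta)}\,\log^{1.5}(dn|X|)\Big),$$
which the hypothesis guarantees. In that case Lemmas 5.4 and 2.6 give a center $c_q$ within $6000r$ of $y$, so its candidate contains $P$. Each group thus produces such a candidate with probability at least $p/8$. At least one group does so, except with probability $(1-p/8)^R\le\beta/4$.

There are $m\le32nG/(pt)$ candidates in all. Lemma 5.1 with $|I|=1$ and $\lambda=\ln(8m/\beta)$ lets us take $E=O(\sqrt{nm\lambda}/\epsilon)=O(\Delta_0)$. When the estimates are this accurate, the candidate containing $P$ passes the test. So the returned ball has index at most $j^*$ and holds at least $t-2E$ points.

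If its index is $0$, then $6001r_0<1$, and radius $0$ loses no points. Otherwise its radius is at most $6001r<24004\,r_{opt}$. The total failure probability is at most $3\beta/4$. $\square$

**Remark 5.5.** *Theorem 5.13 of [19] also allows a public predicate to exclude some users. To obtain that version, let the excluded users send uniformly random bits. They then contribute zero in expectation in Lemma 5.1, and the proof applies to the remaining points. The hypothesis of that theorem implies ours, again by $t\ge t^{3/2}/\sqrt n$.*

# A Proof of Lemma 4.1

The recursion is on the length of a common binary prefix, as in [5]. The notion of stability below corresponds to cumulative privacy in [7].

**Stable sequences.** Suppose that each database $S$ is assigned a nondecreasing sequence $(a_i(S))_{i\in\mathbb Z}$ in $\{0,\dots,N\}$. Call the sequence *stable* if $a_i(S)\le a_{i+1}(S')$ for all $i$ and all neighbors $S,S'$. For $s\ge0$, let $I_s(S)=[a_{-s}(S),a_s(S)]$. Stability gives $I_s(S')\subseteq I_{s+1}(S)$.

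We show how to privately output an integer in $I_\Gamma(S)$ for any stable sequence. This suffices. Let $a_i(S)$ be the least $z$ with $F_S(z)\ge i$, or $N$ if there is none. This sequence is stable, and every integer in $I_\Gamma(S)$ satisfies the conclusion of the lemma.

Below, all noise comes from Lemma 2.2, with parameters $(\epsilon_0,\delta_0)$ to be chosen and bound $\kappa$.

**Choosing among three integers.** Suppose that three integers and a number $s$ are public, and that one of the integers lies in $I_s(S)$. Define the *depth* of $z$ as the least $s'$ with $z\in I_{s'}(S)$, or as $s+2\kappa+1$ if $z\notin I_{s+2\kappa}(S)$. Depth has sensitivity 1. Add noise to the three depths and choose the smallest. The chosen integer lies in $I_{s+2\kappa}(S)$. For $N\le2$, applying this to $0,1,2$ with $s=0$ solves the problem with $\Gamma=2\kappa$.

**The recursion.** Let $N>2$ and $N'=\lfloor\log N\rfloor+1<N$, and let $\Gamma'$ be the error achieved for $N'$. A *block of level $\ell$* is a set of the form $\{m2^\ell,\dots,(m+1)2^\ell-1\}$. Let $\lambda_s(S)$ be the least level of a block containing both ends of $I_s(S)$, and put $\lambda_s=0$ for $s<0$. This is a stable sequence in $\{0,\dots,N'\}$. Recursing on the shifted sequence $(\lambda_{i+\Gamma'+1})_i$ privately gives a level $\ell$ with
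$$\lambda_1(S)\le\ell\le\lambda_{2\Gamma'+1}(S).$$

Release the block $D$ of level $\ell$ that contains $a_0(S)$. By the left inequality, $D$ contains both ends of $I_1(S)$, so it contains $a_0(S')$ for every neighbor $S'$. For this $\ell$, every neighbor releases the same block, and by Section 2.2.2 the release costs no privacy.

If $\ell=0$, then $D=\{a_0(S)\}$ and we output this point. Otherwise, by the right inequality, the interval $I_{2\Gamma'+1}(S)$ meets $D$ but does not fit inside either half of $D$. It therefore contains the first point of $D$, the first point of the second half of $D$, or the last point of $D$. Choosing among these three gives
$$\Gamma=2\Gamma'+1+2\kappa .$$

**The parameters.** The recursion has $H=\log^*N+O(1)$ levels and uses at most $3H$ noisy values. Taking $\epsilon_0=\epsilon/(3H)$ and $\delta_0=\delta/(3H)$ makes it $(\epsilon,\delta)$-private, with
$$\Gamma\le2^H(2\kappa+1)=O\Big(\frac{2^HH}\epsilon\log\frac H\delta\Big)=O\Big(\frac{3^{\log^*N}}\epsilon\log\frac1\delta\Big).$$
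Each level inspects $O(\Gamma)$ terms of its sequence, and each term costs at most $2^H=O(\Gamma)$ binary searches on $F_S$. This gives the stated running time. $\square$
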